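\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand\thepart{\Roman{part}}
\def\part#1{\bigskip\refstepcounter{part}%
{\centering\large\textbf{Part \thepart}. #1\par}\medskip}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
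\numberwithin{equation}{section}

\title[A universal finite chamber structure]{A Universal Finite Chamber Structure for\\ Gieseker Moduli Spaces of Pure Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the regularity of the pure sheaves on a product of projective spaces that are semistable for at least one polarisation, in terms of their multigraded Hilbert polynomial alone. The support is arbitrary, and the polarisation may degenerate in any way. There are two applications. First, the variation of Gieseker-stability is governed by a finite chamber structure that depends only on this polynomial, and not on the scheme carrying the sheaves. Second, on any projective scheme in characteristic zero, the moduli spaces of pure sheaves of a given type, with polarisation in a cone spanned by finitely many semiample classes, are finite in number and are quotients of a single master space. On a Mori dream space this covers the whole ample cone.
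\end{abstract}

\maketitle

\section*{Introduction}

The moduli space $\cM_L$ of Gieseker-semistable sheaves of a given topological type depends on the polarisation $L$. Greb, Ross and Toma proved that, for torsion-free sheaves on a smooth threefold, any two of these spaces are related by finitely many Thaddeus-flips, that is, by changes of linearisation in a GIT quotient \cite[Thm.~12.1]{GRT}. They later constructed a master space for any finite list of ample line bundles on any projective scheme \cite{GRTmaster}.

These theorems do not say how many different moduli spaces there are, nor whether one master space can serve for all of them. Both are questions of boundedness, for one has to control all the sheaves that are semistable for \emph{some} polarisation. In this paper we treat them in the generality in which the moduli spaces are constructed, namely for pure sheaves on projective schemes. The supports then move and may be reducible and non-reduced, and the polarisation may degenerate at a different rate on each component. We work throughout over an algebraically closed field $k$ of characteristic zero.

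\subsection*{Boundedness}
Let $X$ be a closed subscheme of $\PP^{n_1}\times\dots\times\PP^{n_s}$, let $L_1,\dots,L_s$ be the hyperplane bundles of the factors, and put $H=L_1\otimes\dots\otimes L_s$. A sheaf $E$ on $X$ has the multigraded Hilbert polynomial
\[
P_E(m_1,\dots,m_s)=\chi(E\otimes L_1^{m_1}\otimes\dots\otimes L_s^{m_s}).
\]
Each $t\in\R_{>0}^s$ gives a real polarisation $\omega_t=\sum_j t_jc_1(L_j)$.

\begin{theorem*}[Universal boundedness, Theorem~\ref{thm:bounded}]
For every polynomial $P$ in $s$ variables there is an integer $p$ with the following property. On any $X$ as above, every pure sheaf $E$ with $P_E=P$ that is slope semistable with respect to $\omega_t$ for some $t\in\R^s_{>0}$ is $p$-regular with respect to $H$.
\end{theorem*}

The integer $p$ is independent of $t$, of $X$ and of the dimensions $n_j$.

\subsection*{Variation of moduli spaces}
The walls inherit this uniformity.

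\begin{theorem*}[Universal chamber structure, Theorem~\ref{thm:chambers}]
For every $P$ there is a partition of $\R^s_{>0}$ into finitely many semialgebraic chambers such that, on every $X$ as above, Gieseker-semistability, Gieseker-stability and $S$-equivalence of pure sheaves with $P_E=P$ depend only on the chamber containing $t$.
\end{theorem*}

Now let $X$ be any projective scheme. By a \emph{semiample polyhedral cone} we mean a cone $\Pi\subset N^1(X)_\R$ spanned by the classes of finitely many semiample line bundles. Combining the last theorem with \cite{GRTmaster} gives the following.

\begin{theorem*}[One master space for the whole cone, Theorem~\ref{thm:variation}]
Fix a semiample polyhedral cone $\Pi$ and a topological type of pure sheaves on $X$. As $L$ runs over all ample line bundles in $\Pi$, only finitely many moduli spaces $\cM_L$ occur, and all of them are GIT quotients of one affine scheme. Any two are related by a sequence of Thaddeus-flips whose length is bounded independently of the two polarisations.
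\end{theorem*}

For torsion-free sheaves on a smooth threefold, real polarisations are allowed too, so this contains \cite[Thm.~12.1]{GRT}. If $X$ is a Mori dream space \cite{HuKeel}, a toric variety or a Fano variety with log terminal singularities, one can take for $\Pi$ the whole nef cone. Such a variety therefore carries only finitely many Gieseker moduli spaces of each topological type, whatever the dimension of the sheaves.

\subsection*{Scope of the results}
The hypothesis on the cone cannot be dropped. On an abelian surface, a connected set of polarisations gives boundedness for all topological types if and only if it lies in a semiample polyhedral cone (Proposition~\ref{prop:abelian}). Nor can Gieseker-stability be replaced by the multi-Gieseker-stability of \cite{GRT}: the boundedness theorem then fails for two-dimensional sheaves on $(\PP^1)^3$ (Example~\ref{ex:multi}).

We do not settle the case of pure sheaves and cones spanned by nef line bundles that are not numerically semiample. Our proof also uses characteristic zero in an essential way, and gives no explicit value for $p$.

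\subsection*{Method of proof}
For torsion-free sheaves on a manifold one can normalise the slope by a fixed twist and use Bogomolov's inequality. Neither step is directly available here. We instead let a Borel subgroup of $\prod_j GL_{n_j+1}$ act, and degenerate to equivariant sheaves. Such a sheaf is supported on a union of products of projective spaces, and the degrees of its invariant subsheaves are computed, up to a bounded error, by finitely many weighted filtrations.

Bounded errors cannot be ignored, because they get multiplied by ratios of the $t_j$, which are arbitrary. We remove them by passing to a subsequence in a putative unbounded sequence of sheaves and subtracting the weights of its first member. An average of the corrected filtrations then destabilises.

\subsection*{Comparison with other works}
The variation problem on surfaces was solved by Matsuki and Wentworth \cite{MW}, and Schmitt found irrational walls in higher dimension \cite{Schmitt}. For torsion-free sheaves on manifolds, boundedness over compact sets of polarisations is proved in \cite{GT} and \cite[Sect.~6]{GRT}, and for further curve classes in \cite{PRT2}. For pure sheaves on manifolds, the closest result is that of Pavel, Ross and Toma \cite{PRT}. They treat arbitrary compact sets of parameters for sheaves of dimension two, and special compact sets in higher dimension. M\'egy, Pavel and Toma derive locally finite chamber structures from such boundedness \cite{MPT}. These papers allow more general degree functions than we do, but work on a fixed manifold and away from the boundary of the cone. Polarisations that degenerate along a fibration are studied, for torsion-free sheaves, in \cite{Friedman,Halic}.

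Degeneration to Borel-fixed points is a standard device for Hilbert schemes and regularity \cite{Hartshorne,BS}, and the description of equivariant sheaves by filtrations goes back to Klyachko \cite{Klyachko}. We also borrow the projection argument of Simpson and Le Potier \cite[Sect.~3.3]{HL}, and the extension of supermodular functions due to Lov\'asz \cite{Lovasz}. Our averaging lemma is modelled on Jensen's inequality in spaces of non-positive curvature \cite{Sturm}.

\part{Borel-Equivariant Sheaves}

\section{Preliminaries}

\subsection{Notation}
Our reference for sheaves is \cite{HL}, and all sheaves are coherent. The results are trivial for sheaves of dimension zero, so we fix a dimension $d\ge1$. We write $\PP=\PP^{n_1}\times\dots\times\PP^{n_s}$ and regard a sheaf on a closed subscheme as a sheaf on $\PP$. After enlarging $\PP$ we may assume $n_j\ge d$. Regularity always refers to $H$.

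The letters $\alpha,\beta,\kappa$ denote multi-indices in $\Z_{\ge0}^s$ of total degree $d$, $d-1$ and $d-2$, respectively, and $e_1,\dots,e_s$ is the standard basis. For a sheaf $F$ of dimension at most $d$ we write
\[
P_F(m)=\sum_\alpha r_\alpha(F)\frac{m^\alpha}{\alpha!}
+\sum_\beta D_\beta(F)\frac{m^\beta}{\beta!}
+\sum_\kappa Q_\kappa(F)\frac{m^\kappa}{\kappa!}+\text{terms of lower degree}.
\]
These coefficients are additive in exact sequences and lie in $\frac1{d!}\Z$. The coefficients in degree $\dim F$ are intersection numbers of nef classes with the support cycle of $F$. In particular, $D_\beta(F)\ge0$ if $\dim F\le d-1$, and $Q_\kappa(F)\ge0$ if $\dim F\le d-2$.

\subsection{Stability}
For $t\in\R^s_{>0}$ and any multi-index $\gamma$ put $v_\gamma=t^\gamma/\gamma!$. Thus
\begin{equation}\label{eq:v}
v_{\gamma-e_j}=\frac{\gamma_j}{t_j}\,v_\gamma\qquad\text{if }\gamma_j>0.
\end{equation}
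We set
\[
\mult_t(F)=\sum_\alpha v_\alpha r_\alpha(F),\qquad
\deg_t(F)=\sum_\beta v_\beta D_\beta(F),\qquad
\mu_t(F)=\frac{\deg_t(F)}{\mult_t(F)}.
\]

\begin{definition}
A pure $d$-dimensional sheaf $E$ is \emph{slope (semi)stable for $t$} if $\mu_t(F)\,(\le)\,\mu_t(E)$ for all saturated $0\ne F\subsetneq E$. \emph{Gieseker-(semi)stability} is defined in the same way, using the reduced Hilbert polynomial $m\mapsto P_F(mt)/\mult_t(F)$ for $m\gg0$ in place of $\mu_t(F)$.
\end{definition}

These are the usual notions for the class $\omega_t$.

\begin{lemma}\label{lem:finite}
A pure sheaf $E$ has finitely many saturated subsheaves $0\ne F_l\subsetneq E$ with the following property: for each saturated $0\ne F\subsetneq E$ there is an $l$ such that $\mu_t(F)\le\mu_t(F_l)$ for all $t$.
\end{lemma}

\begin{proof}
Filter $E$ so that each quotient $G$ is torsion-free of rank one on an integral subscheme. Every $G'\subset G$ satisfies $D_\beta(G')\le\max\{0,D_\beta(G)\}$, so $D_\beta$ is bounded above on subsheaves of $E$. The vector $(r_\alpha(F))_\alpha$ takes finitely many values. For each of them, Dickson's lemma shows that the vectors $(D_\beta(F))_\beta$ have finitely many maximal elements for the coordinatewise order, and each vector lies below one of these.
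\end{proof}

\section{Degeneration to Borel-equivariant sheaves}

Let $z_{j,0},\dots,z_{j,n_j}$ be coordinates on the $j$-th factor of $\PP$, and let $\PP^a\subset\PP^{n_j}$ be the subspace on which $z_{j,a+1},\dots,z_{j,n_j}$ vanish. Let $B\subset\prod_jGL_{n_j+1}$ be the stabiliser of these flags. Unless another group is named, ``equivariant'' and ``invariant'' refer to $B$.

\begin{lemma}\label{lem:fixed}
Let $t$ be rational and let $G$ be Gieseker-semistable for $t$. Then there is an equivariant sheaf $G^\circ$ with $P_{G^\circ}=P_G$ that is Gieseker-semistable for $t$. If $G$ is not $p$-regular, we can choose $G^\circ$ not to be $p$-regular.
\end{lemma}

\begin{proof}
Simpson's projective moduli space is a good quotient $R\to\cM$ of an open subset of a Quot scheme \cite[Sect.~4.3]{HL}. Line bundles on $\PP$ are $B$-linearised, so $B$ acts on $R$. This action commutes with the change of basis and descends to $\cM$.

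Let $R'\subset R$ consist of the sheaves with multigraded Hilbert polynomial $P_G$. If $G$ is not $p$-regular, keep only those that are not $p$-regular. Then $R'$ is non-empty, closed and invariant under both groups. Its image in $\cM$ is closed, so it contains a $B$-fixed point by Borel's theorem. Let $G^\circ$ be the corresponding polystable sheaf. It occurs in $R'$, since its orbit lies in the closure of every orbit over that point.

The group $B(k)$ permutes the finitely many isomorphism classes of stable summands $G'$ of $G^\circ$. It is generated by divisible subgroups, so it fixes each class. As $G'$ is simple, the pairs consisting of $g\in B$ and an isomorphism $g^*G'\cong G'$ form an algebraic group that is a central extension of $B$ by $\mathbb G_m$. This extension splits, because the unipotent radicals are isomorphic and an extension of tori splits. Hence each $G'$, and so $G^\circ$, is equivariant.
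\end{proof}

To include real polarisations we allow a small error. For $F\subset E$ put
\[
\theta_t(F)=\deg_t(F)-\mu_t(E)\mult_t(F).
\]

\begin{definition}
A pure $d$-dimensional sheaf $E$ is \emph{nearly semistable for $t$} if
\[
\theta_t(F)\le\min_{\alpha,j}\,v_\alpha/t_j\qquad\text{for all }F\subset E.
\]
\end{definition}

\begin{proposition}[Reduction to the equivariant case]\label{prop:reduction}
Suppose that $E$ is slope semistable for some $t\in\R^s_{>0}$ and is not $p$-regular. Then there is an equivariant pure sheaf $E^\circ$ with $P_{E^\circ}=P_E$ that is nearly semistable for some $t'$ and is not $p$-regular.
\end{proposition}

\begin{proof}
Filter $E$ with pure, slope stable quotients $G_l$ of slope $\mu_t(E)$. At least one $G_l$ is not $p$-regular. By Lemma~\ref{lem:finite}, all $G_l$ remain slope stable, and hence Gieseker-stable, for rational $t'$ near $t$. Apply Lemma~\ref{lem:fixed} for $t'$ and put $E^\circ=\bigoplus_lG_l^\circ$. Every $F\subset E^\circ$ is an iterated extension of subsheaves of the $G_l^\circ$, so
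\[
\theta_{t'}(F)\le\sum_l|\mu_{t'}(G_l)-\mu_{t'}(E)|\mult_{t'}(G_l).
\]
The right-hand side tends to zero as $t'\to t$.
\end{proof}

\section{Weighted filtrations}\label{sec:filtrations}

In this section and the next, $E$ is an equivariant pure sheaf of dimension $d$, and $r=\sum_\alpha r_\alpha(E)$. The support of $E$ is a union of some of the subvarieties
\[
Y_\alpha=\PP^{\alpha_1}\times\dots\times\PP^{\alpha_s}\subset\PP.
\]
Let $\pi_\alpha\colon\PP\dashrightarrow Y_\alpha$ be the projection that forgets the coordinates $z_{j,a}$ with $a>\alpha_j$. It is regular near $Y_\alpha$. It makes the stalk $E_\alpha$ of $E$ at the generic point of $Y_\alpha$ into a vector space of dimension $r_\alpha(E)$ over $k(Y_\alpha)$.

Let $\cL$ be the lattice of invariant saturated subsheaves of $E$, with the operations of intersection and saturated sum $\vee$. An element $F\in\cL$ is determined by its stalks $F_\alpha\subset E_\alpha$, and $\cL$ is the product over $\alpha$ of lattices of subspaces of the $E_\alpha$. All functions $f$ on $\cL$ will satisfy $f(0)=0$. We call $f$ \emph{supermodular} if
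\[
f(F\cap F')+f(F\vee F')\ge f(F)+f(F').
\]
The functions $D_\beta$ and $\pm r_\alpha$ are supermodular. The Hilbert polynomial of a sheaf supported on $Y_\alpha$ has degree at most $\alpha_j$ in $m_j$. Comparing two elements of $\cL$ with their intersection, we deduce that
\begin{equation}\label{eq:local}
D_\beta(F)\text{ depends only on the stalks }F_{\beta+e_1},\dots,F_{\beta+e_s}.
\end{equation}

\begin{definition}
A \emph{weighted filtration} is a decreasing, left-continuous family $\lambda=(\lambda^u)_{u\in\R}$ in $\cL$, with $\lambda^u=E$ for $u\ll0$ and $\lambda^u=0$ for $u\gg0$. The $\lambda^u$ are its \emph{steps}, and the values of $u$ at which it jumps are its \emph{weights}.
\end{definition}

Thus $\lambda$ consists of a filtration of each $E_\alpha$. We call these its \emph{components}, and they can be chosen independently. A component is \emph{trivial} if all its weights are zero. We write $\|\lambda\|_\alpha$ for the largest absolute value of a weight on $E_\alpha$. For $c\ge0$, the filtration $c\lambda$ is obtained by scaling the weights. We say that $\lambda'$ is \emph{$\epsilon$-close} to $\lambda$ if $\lambda^{u+\epsilon}\subset\lambda'^{\,u}\subset\lambda^{u-\epsilon}$ for all $u$.

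A function $f$ on $\cL$ extends to weighted filtrations by
\begin{equation}\label{eq:extension}
f(\lambda)=\int_0^\infty f(\lambda^u)\,du+\int_{-\infty}^0\bigl(f(\lambda^u)-f(E)\bigr)\,du.
\end{equation}
If a chain $(F_l)$ contains all steps of $\lambda$, and $u_l$ is the weight on $F_l/F_{l-1}$, then $f(\lambda)=\sum_lu_l\bigl(f(F_l)-f(F_{l-1})\bigr)$.

Let $\wt_{\lambda,\alpha}(F)$ be the sum, with multiplicities, of the weights of the filtration that $\lambda$ induces on $F_\alpha$. This function is supermodular, because each $F\mapsto\dim(F_\alpha\cap\lambda^u_\alpha)$ is. It is bounded in absolute value by $r\|\lambda\|_\alpha$.

Given $\lambda$ and $\lambda'$, choose for each $E_\alpha$ a basis adapted to both, and write $\lambda(e)$ and $\lambda'(e)$ for the weights of a basis vector $e$. We define
\[
\langle\lambda,\lambda'\rangle_\alpha=\sum_{e\in E_\alpha}\lambda(e)\lambda'(e)=\wt_{\lambda,\alpha}(\lambda'),
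\]
where the sum runs over the chosen basis. We let $\lambda+\lambda'$ be the filtration with weights $\lambda(e)+\lambda'(e)$. Its steps are $\bigvee_y(\lambda^y\cap\lambda'^{\,u-y})$, so they lie in $\cL$. This addition need not be associative. A function $\Phi$ on weighted filtrations is \emph{concave} if
\[
\Phi(c\lambda)=c\,\Phi(\lambda)\ \text{ for }c\ge0,\qquad \Phi(\lambda+\lambda')\ge\Phi(\lambda)+\Phi(\lambda').
\]

\begin{lemma}\label{lem:lovasz}
Let $f$ be a function on $\cL$.
\begin{enumerate}
\item If $|f|\le C$ and $\lambda'$ is $\epsilon$-close to $\lambda$, then $|f(\lambda)-f(\lambda')|\le4rC\epsilon$.
\item If $f$ is supermodular, then its extension \eqref{eq:extension} is concave.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\lambda^u=\lambda'^{\,u}$ unless $u$ is within $\epsilon$ of one of the at most $r$ weights of $\lambda$.

For (2), we may work in the finite lattice generated by the steps of $\lambda$ and $\lambda'$. By approximation, scaling and translation we may assume that all weights are non-negative integers. Regard the steps $\lambda^u$ and $\lambda'^{\,u}$, for $u=1,2,\dots$, as a list of subsets of the adapted basis. As long as two members are incomparable, replace them by their intersection and their union. This preserves the sum of the indicator functions and does not decrease the sum of the values of $f$. It increases the sum of the squares of the cardinalities, so the process stops. The final list is a chain, and is therefore the list of steps of $\lambda+\lambda'$.
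\end{proof}

\begin{lemma}[Averaging]\label{lem:average}
Let $\langle\ ,\ \rangle=\sum_\alpha v_\alpha\langle\ ,\ \rangle_\alpha$. Let $\lambda_1,\dots,\lambda_s$ be weighted filtrations, and put $S(\lambda)=\sum_j\langle\lambda_j,\lambda\rangle$. For every $\epsilon>0$ there is a weighted filtration $\bar\lambda$ such that $S(\bar\lambda)\ge-\epsilon$ and
\[
\Phi(\bar\lambda)\ge\sum_j\Phi(\lambda_j)\qquad\text{for every concave }\Phi.
\]
\end{lemma}

\begin{proof}
Let $a_0$ be trivial, and obtain $a_{n+1}$ from $a_n$ by adding $\lambda_1,\dots,\lambda_s$ one after the other. For every $n\ge1$, the filtration $\frac1na_n$ has the required property for concave $\Phi$.

The partial sums between $a_n$ and $a_{n+1}$ are $c$-close to $a_n$, with $c$ independent of $n$. Apply the identity $\langle a+\lambda,a+\lambda\rangle=\langle a,a\rangle+2\langle\lambda,a\rangle+\langle\lambda,\lambda\rangle$ to each addition. With Lemma~\ref{lem:lovasz}(1), this gives
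\[
\langle a_{n+1},a_{n+1}\rangle\le\langle a_n,a_n\rangle+2S(a_n)+C,
\]
with $C$ independent of $n$. Since $\langle a_n,a_n\rangle\ge0$, we cannot have $S(a_n)<-\epsilon n$ for all $n\ge1$.
\end{proof}

\section{Degrees of invariant subsheaves}

\begin{lemma}[Full flags]\label{lem:flags}
Every chain in $\cL$ can be refined to a chain in $\cL$ each of whose quotients $G$ is torsion-free of rank one on some $Y_\alpha$. For such a $G$, put $\xi_j(G)=D_{\alpha-e_j}(G)$ when $\alpha_j>0$. Then $\xi_j(G)\in\frac12\Z$, and
\[
Q_\kappa(G)\le
\begin{cases}
\xi_i(G)\,\xi_j(G)&\text{if }\alpha=\kappa+e_i+e_j\text{ with }i\ne j,\\
\frac12\xi_j(G)^2&\text{if }\alpha=\kappa+2e_j,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $G'$ be a non-zero quotient of the given chain, and let $Y_\alpha$ be a component of its support. The subsheaf $G''\subset G'$ annihilated by the ideal of $Y_\alpha$ is non-zero and invariant. A $B$-eigenvector in $H^0(G''\otimes H^n)$, for $n\gg0$, generates an invariant subsheaf of rank one on $Y_\alpha$. Saturate it and continue by induction.

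Each quotient of the resulting chain has the form $G=I_Z\otimes\cO_{Y_\alpha}(a_1,\dots,a_s)$ with $\dim Z\le d-2$. The ideal $I_Z$ does not affect $D_\beta$ and can only lower $Q_\kappa$. The line bundle has Hilbert polynomial $\prod_j\binom{m_j+a_j+\alpha_j}{\alpha_j}$. The roots of the $j$-th factor are real and symmetric about $-\xi_j$, where $\xi_j=a_j+\frac12(\alpha_j+1)$. So this factor is
\[
\frac{(m_j+\xi_j)^{\alpha_j}}{\alpha_j!}-c_j(m_j+\xi_j)^{\alpha_j-2}+\cdots
\]
with $c_j\ge0$, and $c_j=0$ if $\alpha_j\le1$. The assertions follow by expanding the product.
\end{proof}

Arbitrary saturated subsheaves of $E$ may have very negative degree. We now show that invariant ones do not, starting on a line.

\begin{lemma}\label{lem:line}
Let $\Ga$ act on $\PP^1=\mathbb A^1\cup\{\infty\}$ by translations. Let $V$ be a $\Ga$-equivariant vector bundle of rank $n$ whose line bundle summands all have degree at least $a\in\Z$. Then every $\Ga$-invariant section of $V$ over $\mathbb A^1$ extends to a global section of $V((n-1-a)\infty)$.
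\end{lemma}

\begin{proof}
After twisting we may assume $a=0$. Let $a_1\ge0$ be the largest degree of a summand. The group $\Ga$ fixes a non-zero global section $e$ of $V(-a_1\infty)$, and this section vanishes nowhere. It spans an invariant subbundle $V_1\cong\cO(a_1\infty)$, and $V/V_1$ is globally generated. This settles the case $n=1$.

Let $n\ge2$, and let $\sigma$ be an invariant section over $\mathbb A^1$. By induction its image is a global section of $(V/V_1)((n-2)\infty)$. This lifts to a global section $\tilde\sigma$ of $V((n-2)\infty)$, and $\sigma=\tilde\sigma+fe$ for a polynomial $f$. The infinitesimal generator $\partial$ of the action preserves global sections, and $f'e=-\partial\tilde\sigma$. Hence $\deg f'\le a_1+n-2$. As the characteristic is zero, $\deg f\le a_1+n-1$.
\end{proof}

\begin{proposition}[Degrees are weights]\label{prop:weights}
There is a constant $c$, depending only on $d$ and $r$, with the following property. There are weighted filtrations $y_1,\dots,y_s$ with integer weights, where $y_j$ is trivial on $E_\alpha$ whenever $\alpha_j=0$, such that
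\begin{equation}\label{eq:weights}
\Bigl|D_\beta(F)-\sum_j\wt_{y_j,\,\beta+e_j}(F)\Bigr|\le c\qquad\text{for all }F\in\cL\text{ and all }\beta.
\end{equation}
\end{proposition}

\begin{proof}
We first separate the components of the support. Let $F^{(\alpha)}\subset F$ be the largest subsheaf supported on $Y_\alpha$. The section $g_\alpha=\prod_jz_{j,\alpha_j}$ of $H$ is generically non-zero on $Y_\alpha$ and vanishes on every other $Y_{\alpha'}$. Multiplication by the powers $g_\alpha^r$ gives the first of the injections
\[
F\otimes H^{-r}\hookrightarrow\bigoplus\nolimits_\alpha F^{(\alpha)}\hookrightarrow F,
\]
and both have cokernels of dimension less than $d$. Therefore
\begin{equation}\label{eq:separate}
0\le D_\beta(F)-\sum_jD_\beta\bigl(F^{(\beta+e_j)}\bigr)\le r^2.
\end{equation}

Now fix $\alpha$ and $j$ with $\alpha_j>0$, and write $\pi=\pi_\alpha$. A pure sheaf $G$ supported on $Y_\alpha$ has the same Hilbert polynomial as the torsion-free sheaf $\pi_*G$. Let $\delta(G)$ be the degree of $\pi_*G$ on a general line in the direction of the $j$-th factor. Then
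\begin{equation}\label{eq:shift}
D_{\alpha-e_j}(G)=\delta(G)+\tfrac12(\alpha_j+1)\,r_\alpha(G).
\end{equation}
On saturated subsheaves of $E^{(\alpha)}$, the function $\delta$ is integral, supermodular and bounded above. So $E^{(\alpha)}$ has a unique Harder--Narasimhan filtration for the slope $\delta/r_\alpha$. It is invariant by \eqref{eq:shift}. Let $y$ be this filtration, weighted by its slopes. We claim that
\begin{equation}\label{eq:claim}
\wt_{y,\alpha}(F)-3r^2\le\delta(F)\le\wt_{y,\alpha}(F)\qquad\text{for all }F\in\cL\text{ with }F\subset E^{(\alpha)}.
\end{equation}
Given the claim, define the component of $y_j$ on $E_\alpha$ by rounding down the weights of $y$. Then \eqref{eq:weights} follows from \eqref{eq:separate}--\eqref{eq:claim}.

The upper bound in \eqref{eq:claim} holds because the graded pieces $G$ of $y$ are semistable. For the lower bound, consider the Harder--Narasimhan filtration of $\pi_*G$ on $Y_\alpha$, for the same degree. If a step $V'$ were followed by a gap larger than one, there would be no non-zero map $V'\to(\pi_*G/V')\otimes L_i$ for any $i$. Then $V'$ would be preserved by multiplication by all coordinates of $\PP$, and would come from a destabilising subsheaf of $G$. So consecutive slopes of $\pi_*G$ differ by at most one.

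The Grauert--M\"ulich theorem says that, for a slope semistable torsion-free sheaf on a projective space, consecutive degrees in the splitting on a general line differ by at most one \cite[Thm.~3.1.2]{HL}. Apply it to the Harder--Narasimhan factors of $\pi_*G$ on the geometric generic fibre of $Y_\alpha\to\prod_{i\ne j}\PP^{\alpha_i}$. It follows that, on a general line $\ell$ in the $j$-th direction, all summands of $\pi_*y^u$ have degree at least $u-2r$.

The line $\ell$ is the closure of an orbit of a subgroup $\Ga\subset B$ that adds multiples of $z_{j,\alpha_j}$ to the coordinates $z_{j,a}$ with $a<\alpha_j$. This subgroup commutes with $\pi$. As $\ell$ is general, $\pi_*F$ and the $\pi_*y^u$ restrict to $\Ga$-invariant subbundles of $\pi_*E^{(\alpha)}|_\ell$, and the ranks of their intersections are the generic ones. Over the open orbit these bundles are trivialised by their invariant sections. Choose a basis of invariant sections of $\pi_*F|_\ell$ adapted to $y$. By Lemma~\ref{lem:line}, applied to $\pi_*y^u|_\ell$, a basis element of weight $u$ spans a line subbundle of degree at least $u-3r$. The direct sum of these line bundles is a subsheaf of full rank in $\pi_*F|_\ell$. This proves \eqref{eq:claim}.
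\end{proof}

Let $F\subset F'$ be consecutive members of a full flag, with $G=F'/F$ supported on $Y_\alpha$. Applying \eqref{eq:weights} to both gives
\begin{equation}\label{eq:xi}
\bigl|\xi_j(G)-\bigl(\wt_{y_j,\alpha}(F')-\wt_{y_j,\alpha}(F)\bigr)\bigr|\le2c,
\end{equation}
and the difference in the inner brackets is one of the weights of $y_j$ on $E_\alpha$.

\part{Boundedness}

\section{The universal regularity bound}

\begin{proposition}\label{prop:main}
Fix $P$. Let $E$ run over the equivariant pure sheaves with $P_E=P$, on all the spaces $\PP$, that are nearly semistable for some $t$. Then the weights of the filtrations $y_j$ of Proposition~\ref{prop:weights} are uniformly bounded.
\end{proposition}

\begin{proof}
Put $h_{\alpha,j}=\langle y_j,y_j\rangle_\alpha^{1/2}$, and suppose that these numbers are unbounded along a sequence of pairs $(E,t)$. We suppress the index of the sequence, to which the symbols $O$ and $o$ refer. After passing to a subsequence and renumbering the factors, we may assume that $t_1\ge\dots\ge t_s$, that each $h_{\alpha,j}$ is bounded or tends to infinity, and that at least one tends to infinity. Define
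\[
U(\alpha)=\{j\mid\alpha_j>0,\text{ and }h_{\alpha,l}\to\infty\text{ for some }l\ge j\},
\qquad
W=\sum_\alpha\sum_{j\in U(\alpha)}\frac{v_\alpha\alpha_j}{t_j^2}\,h_{\alpha,j}^2.
\]
We may assume $W>0$. If $j\in U(\alpha)$ and $l$ is as in the definition, then $v_\alpha/t_j^2\le v_\alpha/t_l^2\le W/h_{\alpha,l}^2=o(W)$. Also $v_\alpha h_{\alpha,i}^2/t_i^2\le W$ for $i\in U(\alpha)$. Multiplying square roots, we obtain
\begin{equation}\label{eq:small}
\frac{v_\alpha(1+h_{\alpha,i})}{t_it_j}=o(W)\qquad\text{for all }i,j\in U(\alpha).
\end{equation}
We will construct a weighted filtration on which $\theta_t$ is at least $W/4-o(W)$.

Let $x_j$ be the weighted filtration that agrees with $y_j$ on $E_\alpha$ if $j\in U(\alpha)$, and is trivial on the other components. The discarded weights are bounded, so uniformly in $F\in\cL$ we have
\begin{equation}\label{eq:weightsx}
D_\beta(F)=\sum_j\wt_{x_j,\,\beta+e_j}(F)+O(1).
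\end{equation}
For a weighted filtration $\lambda$, let $\lambda^{[\beta]}$ agree with $\lambda$ on the components $E_{\beta+e_i}$ with $i\notin U(\beta+e_i)$, and be trivial on all others. Put
\[
b_\beta(\lambda)=D_\beta\bigl(\lambda^{[\beta]}\bigr).
\]
This is the part of the degree that is measured in bounded directions. It is concave by Lemma~\ref{lem:lovasz}(2).

\medskip
\noindent\textbf{Step 1: a substitute for Bogomolov's inequality.}
Fix $\kappa$. (If $d=1$ there is no $\kappa$, and all statements involving it are empty.) Write each $\alpha\ge\kappa$ as $\alpha=\kappa+e_j+e_i$ with $j\le i$. If $i\in U(\alpha)$, then $j\in U(\alpha)$. So there are three possibilities:
\begin{itemize}
\item type 0: $i,j\notin U(\alpha)$;
\item type 1: $j\in U(\alpha)$ and $i\notin U(\alpha)$, which forces $j<i$;
\item type 2: $i,j\in U(\alpha)$.
\end{itemize}
Let $K>1$ exceed the absolute values of all weights of $x_1,\dots,x_s$. Let $\nu$ be the weighted filtration whose component on $E_\alpha$ is that of $K^jx_j$ for type 1, that of $x_j$ for type 2, and trivial otherwise. Refine $\nu$ to a full flag by Lemma~\ref{lem:flags}. We bound $Q_\kappa(E)=\sum_GQ_\kappa(G)$, where $G$ runs over the quotients of the flag, using that lemma and \eqref{eq:xi}.

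The quotients on components $\alpha\not\ge\kappa$ contribute nothing, and those of type 0 contribute at most $O(1)$.

Put $\epsilon_{ij}=1$ for $i\ne j$, and $\epsilon_{jj}=\frac12$. The quotients of type 2 contribute at most $w_\kappa=\sum_G\epsilon_{ij}\xi_i(G)\xi_j(G)$, which lies in $\frac18\Z$. On such a component the flag refines $x_j$, so
\begin{equation}\label{eq:w}
w_\kappa=\sum_{\alpha\text{ of type 2}}\Bigl(\epsilon_{ij}\langle x_i,x_j\rangle_\alpha+O(1+h_{\alpha,i}+h_{\alpha,j})\Bigr).
\end{equation}
Note that $w_\kappa=0$ if there is no component of type 2.

Finally, consider the components of type 1 with a given smaller index $j$, and let $\beta=\kappa+e_j$. For a quotient $G$ on one of them, let $u(G)$ be its $x_j$-weight. Then $\xi_j(G)=u(G)+O(1)$, while $\xi_i(G)=D_\beta(G)$ is bounded. So these quotients contribute at most $\sum_Gu(G)D_\beta(G)+O(1)$.

We claim that $\sum_Gu(G)D_\beta(G)=b_\beta(x_j)$. On the components in question, $\nu=K^jx_j^{[\beta]}$. On every other component $\alpha\ge\beta$, the filtration $x_j^{[\beta]}$ is trivial. Such an $\alpha$ is of type 0, of type 2, or of type 1 with smaller index less than $j$, so the weights of $\nu$ on it have absolute value less than $K^j$. As $x_j$ has integer weights, each step of $x_j^{[\beta]}$ agrees with a step of $\nu$ on all components $\alpha\ge\beta$. The claim now follows from \eqref{eq:local}.

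Since $Q_\kappa(E)$ is fixed, we have shown that
\begin{equation}\label{eq:q}
q_\kappa:=\sum_jb_{\kappa+e_j}(x_j)+w_\kappa\quad\text{is bounded below.}
\end{equation}
Since $D_\beta(E)$ is fixed, \eqref{eq:weightsx} for $F=E$ shows that
\begin{equation}\label{eq:n}
n_\beta:=\sum_jr_{\beta+e_j}(x_j)\quad\text{is bounded.}
\end{equation}

\medskip
\noindent\textbf{Step 2: removing the constants.}
List the weights of $x_j$, together with $0$, in increasing order, and call the differences of consecutive terms the \emph{gaps} of $x_j$. By \eqref{eq:extension}, the numbers $r_\alpha(x_j)$ and $b_\beta(x_j)$ are linear forms in the gaps, with coefficients in $\frac1{d!}\Z$.

These coefficients are bounded. This is clear for $r_\alpha$. For $b_\beta$, a coefficient is $D_\beta(F)$ or $D_\beta(F)-D_\beta(E)$, where $F$ is a step of $x_j^{[\beta]}$ at a positive or negative level, respectively. The stalks $F_{\beta+e_i}$ with $i\in U(\beta+e_i)$ are zero in the first case and equal to $E_{\beta+e_i}$ in the second. So \eqref{eq:weightsx} gives the bound.

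A sequence of integers that is bounded below has a non-decreasing subsequence. We may therefore pass to a subsequence along which the numbers of positive and of negative weights of each $x_j$, all the linear forms above and all $n_\beta$ are constant, while all gaps and all $q_\kappa$ are non-decreasing.

Now subtract from each gap of $x_j$ its value at the first member of the subsequence, keeping the subsheaves and the level $0$ fixed. The new gaps are non-negative, so they define a weighted filtration $x_j'$. It is $O(1)$-close to $x_j$, and it is trivial wherever $x_j$ is. By linearity,
\begin{equation}\label{eq:exact1}
\sum_jr_{\beta+e_j}(x'_j)=0\qquad\text{for all }\beta.
\end{equation}
Likewise $\sum_jb_{\kappa+e_j}(x_j')\ge-w_\kappa+w_\kappa^{(1)}$, where $w^{(1)}_\kappa$ is the value of $w_\kappa$ at the first member. This constant vanishes unless there is a component of type 2. So \eqref{eq:w} and Lemma~\ref{lem:lovasz}(1) give
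\begin{equation}\label{eq:exact2}
\sum_jb_{\kappa+e_j}(x'_j)\ge-\sum_{\alpha\text{ of type 2}}\Bigl(\epsilon_{ij}\langle x'_i,x'_j\rangle_\alpha+O(1+h_{\alpha,i}+h_{\alpha,j})\Bigr).
\end{equation}
The only errors that remain are of the kind covered by \eqref{eq:small}.

\medskip
\noindent\textbf{Step 3: the destabilising filtration.}
Let $\lambda_j$ be the weighted filtration whose component on $E_\alpha$ is that of $(\alpha_j/t_j)\,x_j'$. With the notation of Lemma~\ref{lem:average}, put
\[
\Gamma=\sum_{i,j}\langle\lambda_i,\lambda_j\rangle,\qquad
\Theta(\lambda)=\sum_\beta v_\beta b_\beta(\lambda)-\mu_t(E)\sum_\alpha v_\alpha r_\alpha(\lambda).
\]
Both $\Theta$ and $S$ are concave. We claim that for every weighted filtration $\lambda$,
\begin{equation}\label{eq:split}
\theta_t(\lambda)=\Theta(\lambda)+S(\lambda)+O(R(\lambda)),
\qquad\text{where }R(\lambda)=\sum_\alpha\sum_{j\in U(\alpha)}\frac{v_\alpha}{t_j}\,\|\lambda\|_\alpha.
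\end{equation}
Indeed, $f_\beta=D_\beta-\sum_j\wt_{x'_j,\,\beta+e_j}$ is uniformly bounded on $\cL$ by \eqref{eq:weightsx}, and depends only on the components $\alpha\ge\beta$ by \eqref{eq:local}. On $E_{\beta+e_j}$, either $x'_j$ or $\lambda^{[\beta]}$ is trivial, so $f_\beta(\lambda^{[\beta]})=b_\beta(\lambda)$. Comparing $f_\beta(\lambda)$ with $f_\beta(\lambda^{[\beta]})$ by Lemma~\ref{lem:lovasz}(1), we find
\[
D_\beta(\lambda)=b_\beta(\lambda)+\sum_{j\,:\,j\in U(\beta+e_j)}\Bigl(\langle x'_j,\lambda\rangle_{\beta+e_j}+O\bigl(\|\lambda\|_{\beta+e_j}\bigr)\Bigr).
\]
Multiplying by $v_\beta$, summing and using \eqref{eq:v} proves \eqref{eq:split}.

Next we evaluate $\Theta$ on the $\lambda_j$. We have $\lambda_j^{[\beta]}=(\beta_j/t_j)(x'_j)^{[\beta]}$. This is because $\alpha_j=\beta_j$ for $\alpha=\beta+e_i$ with $i\ne j$, and both sides are trivial on $E_{\beta+e_j}$. Hence, by \eqref{eq:v},
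\[
\sum_j\Theta(\lambda_j)=\sum_\kappa v_\kappa\sum_jb_{\kappa+e_j}(x'_j)-\mu_t(E)\sum_\beta v_\beta\sum_jr_{\beta+e_j}(x'_j).
\]
The second term is zero by \eqref{eq:exact1}, however large $\mu_t(E)$ may be. To the first we apply \eqref{eq:exact2}, \eqref{eq:v} and \eqref{eq:small}, and obtain
\begin{align*}
\sum_j\Theta(\lambda_j)
&\ge-\sum_\alpha v_\alpha\Bigl(\sum_{j<i}\frac{\alpha_i\alpha_j}{t_it_j}\langle x'_i,x'_j\rangle_\alpha
+\sum_j\frac{\alpha_j(\alpha_j-1)}{2t_j^2}\langle x'_j,x'_j\rangle_\alpha\Bigr)-o(W)\\
&=\tfrac12(W-\Gamma)-o(W).
\end{align*}

Let $\bar\lambda$ be given by Lemma~\ref{lem:average} with $\epsilon=W/2$. Taking $\Phi=\Theta$ gives $\Theta(\bar\lambda)\ge\frac12(W-\Gamma)-o(W)$. Taking $\Phi=S$ gives $S(\bar\lambda)\ge\Gamma$. As also $S(\bar\lambda)\ge-W/2$, we have $S(\bar\lambda)\ge\Gamma/2-W/4$. Taking $\Phi=-\|\cdot\|_\alpha$ gives
\[
\|\bar\lambda\|_\alpha=O\Bigl(\sum_{i\in U(\alpha)}\frac{1+h_{\alpha,i}}{t_i}\Bigr),
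\]
so $R(\bar\lambda)=o(W)$ by \eqref{eq:small}. Thus \eqref{eq:split} yields
\[
\theta_t(\bar\lambda)\ge W/4-o(W).
\]

On the other hand, $\theta_t(E)=0$, so $\theta_t(\bar\lambda)=\int_\R\theta_t(\bar\lambda^u)\,du$. The sheaf $E$ is nearly semistable, and $\bar\lambda$ is trivial on $E_\alpha$ when $U(\alpha)$ is empty. Therefore
\[
\theta_t(\bar\lambda)\le2\max_\alpha\|\bar\lambda\|_\alpha\cdot\min_{\alpha,j}\frac{v_\alpha}{t_j}\le2R(\bar\lambda)=o(W).
\]
This is a contradiction.
\end{proof}

\begin{theorem}[Universal boundedness]\label{thm:bounded}
For every $P$ there is an integer $p$ such that, for all $n_1,\dots,n_s$, every pure sheaf $E$ on $\PP$ with $P_E=P$ that is slope semistable for some $t\in\R^s_{>0}$ is $p$-regular.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction}, it suffices to bound the regularity of equivariant, nearly semistable sheaves $E$ with $P_E=P$. Choose a full flag in $E$, with quotients $G_1,\dots,G_r$. By Proposition~\ref{prop:main} and \eqref{eq:xi}, the numbers $\xi_j(G_l)$ are bounded in terms of $P$. All the $Y_\alpha$ lie in the fixed subvariety $(\PP^d)^s\subset\PP$. So $\bigoplus_lG_l$ is a subsheaf, with Hilbert polynomial $P$, of one of finitely many sums of line bundles on the $Y_\alpha$. Such subsheaves are parametrised by finitely many projective Quot schemes. Hence all $G_l$ are $p$-regular for some $p$ depending only on $P$, and so is $E$.
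\end{proof}

\part{Applications}

\section{Chamber structures}

Fix $P$ of degree $d$. Consider all pure sheaves $E$ with $P_E=P$, on all the spaces $\PP$, and all $t$ for which $E$ is slope semistable. Let $\mathcal P$ be the set of polynomials $P_F$ of saturated subsheaves $0\ne F\subsetneq E$ with $\mu_t(F)=\mu_t(E)$.

\begin{lemma}\label{lem:P}
The set $\mathcal P$ is finite.
\end{lemma}

\begin{proof}
For such an $F$, the sheaf $E'=F\oplus E/F$ is slope semistable for $t$ and has polynomial $P$. So it is $p$-regular by Theorem~\ref{thm:bounded}. Choose $d+1$ general linear forms on each factor of $\PP$. They define a morphism $f$ from the scheme-theoretic support of $E'$ to $(\PP^d)^s$. It satisfies $f^*L_j=L_j$, and is therefore finite. The sheaves $f_*E'$ are $p$-regular with polynomial $P$ on the fixed variety $(\PP^d)^s$, so they form a bounded family. Their direct summands $f_*F$ are pure quotients whose slopes with respect to $H$ are bounded above. They are therefore bounded too, by Grothendieck's lemma \cite[Lem.~1.7.9]{HL}. Hence there are finitely many polynomials $P_F=P_{f_*F}$.
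\end{proof}

Write $P_i$ for the homogeneous part of $P$ of degree $i$. The \emph{wall polynomials} are
\[
P'_i(t)P_d(t)-P_i(t)P'_d(t),\qquad P'\in\mathcal P,\quad 0\le i\le d-1.
\]
A \emph{chamber} is a connected component of a subset of $\R^s_{>0}$ defined by prescribing the sign ($+$, $0$ or $-$) of every wall polynomial. As in \cite[Sect.~4]{GRT}, chambers need not be open. They are semialgebraic, there are finitely many of them, and they depend only on $P$.

\begin{theorem}[Universal chamber structure]\label{thm:chambers}
Let $E$ be a pure sheaf with $P_E=P$ on a closed subscheme of any $\PP$. The slope (semi)stability and the Gieseker-(semi)stability of $E$ are constant on each chamber. If $E$ is Gieseker-semistable, then so are its Jordan--H\"older filtrations.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be a chamber, and let $\mathcal C'\subset\mathcal C$ be the closed subset on which $E$ is slope semistable. Take $t\in\mathcal C'$ and consider the finitely many subsheaves $F_l$ of Lemma~\ref{lem:finite}. A strict inequality $\mu_t(F_l)<\mu_t(E)$ persists near $t$. An equality implies $P_{F_l}\in\mathcal P$, and so persists on all of $\mathcal C$. Thus $\mathcal C'$ is also open, and it is empty or equal to $\mathcal C$.

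In the first case there is nothing more to prove. In the second, let $0\ne F\subsetneq E$ be saturated. Either $\mu_t(F)<\mu_t(E)$ on all of $\mathcal C$, or $P_F\in\mathcal P$. In both cases, the comparison of the slopes and of the reduced Hilbert polynomials of $F$ and $E$ has the same outcome throughout $\mathcal C$. All assertions follow.
\end{proof}

\begin{corollary}[Adiabatic polarisations]
Let $A$ be a globally generated line bundle and $L$ a very ample line bundle on a projective scheme. There is a number $c_0$, depending only on the polynomial $\chi(E\otimes L^{m_1}\otimes A^{m_2})$, such that the Gieseker-(semi)stability of a pure sheaf $E$ with respect to $c_1(L)+c\,c_1(A)$ is independent of $c>c_0$.
\end{corollary}

\begin{proof}
The two line bundles embed the scheme in a product of two projective spaces. Each wall polynomial has constant sign at $(1,c)$ for large $c$.
\end{proof}

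\section{Variation of Gieseker moduli spaces}

Let $X$ be a projective scheme, and let $\tau$ be a topological type in the sense of \cite[Sect.~1.2]{GRT}. It determines the multigraded Hilbert polynomial for any list of line bundles. Recall that multi-Gieseker-stability is defined by the polynomial $\sum_j\sigma_j\chi(E\otimes A_j^m)$, for ample line bundles $A_j$ and a non-zero vector $\sigma$ of non-negative numbers. We use the main result of \cite{GRTmaster}.

\begin{theorem}[Greb--Ross--Toma]\label{thm:master}
Fix ample line bundles $A_j$ on $X$ and finitely many rational parameters $\sigma^{(i)}$. Suppose that for each $i$ the semistable sheaves of type $\tau$ are bounded. Then there is an affine scheme with an action of a product of general linear groups such that each moduli space $\cM_{\sigma^{(i)}}$ is its GIT quotient with respect to a character. Any two of these spaces are related by finitely many Thaddeus-flips.
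\end{theorem}

\begin{theorem}[One master space for the whole cone]\label{thm:variation}
Let $\Pi\subset N^1(X)_\R$ be a semiample polyhedral cone, and let $\Pi^+$ be the set of ample classes in $\Pi$.
\begin{enumerate}
\item The pure sheaves of type $\tau$ that are slope semistable with respect to some class in $\Pi^+$ form a bounded family.
\item The set $\Pi^+$ is a finite union of semialgebraic sets, on each of which Gieseker-(semi)stability and $S$-equivalence of sheaves of type $\tau$ are constant.
\item The moduli spaces $\cM_L$ of sheaves of type $\tau$, for all line bundles $L$ with class in $\Pi^+$, are finite in number and are GIT quotients of a single affine scheme. There is an $N$ such that any two are related by at most $N$ Thaddeus-flips.
\end{enumerate}
For torsion-free sheaves on a smooth threefold, \textup{(3)} holds for all real classes in $\Pi^+$.
\end{theorem}

\begin{proof}
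Choose globally generated line bundles $L_j$ whose classes span $\Pi$. Then $\Pi^+$ is the union of the sets
\[
\Pi_J=\Bigl\{\sum\nolimits_{j\in J}t_jc_1(L_j)\ \Big|\ t_j>0\Bigr\},
\]
over the finitely many $J$ for which $\bigotimes_{j\in J}L_j$ is ample. Adding a very ample power of this product to the list $(L_j)_{j\in J}$ does not change $\Pi_J$, and the enlarged list embeds $X$ in a product of projective spaces. So (1) follows from Theorem~\ref{thm:bounded} and \cite[Lem.~1.7.6]{HL}, and (2) follows from Theorem~\ref{thm:chambers}.

By (2), there are finitely many ample line bundles $A_j$ such that each $L$ in (3) defines the same moduli functor as one of them. Apply Theorem~\ref{thm:master} to these, with the standard basis vectors as parameters. As there are only finitely many pairs of moduli spaces, this proves (3).

For torsion-free sheaves on a smooth threefold, stability with respect to a real ample class coincides with a bounded rational multi-Gieseker condition \cite[proof of Thm.~11.6]{GRT}. Choose one class in each set of (2), and apply Theorem~\ref{thm:master} to the union of the corresponding lists of line bundles.
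\end{proof}

\section{The role of the hypotheses}

We first show that on abelian surfaces the condition on the cone is necessary as well as sufficient.

\begin{proposition}\label{prop:abelian}
Let $X$ be an abelian surface and let $\Sigma\subset\Amp(X)_\R$ be connected. The following are equivalent.
\begin{enumerate}
\item $\Sigma$ lies in a semiample polyhedral cone.
\item For each topological type, the sheaves that are Gieseker-semistable with respect to some class in $\Sigma$ form a bounded family.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:variation} shows that (1) implies (2). Assume (2), and let $\Lambda$ be the group of isometries of the lattice $N^1(X)$ that preserve the ample cone. By reduction theory \cite[Ch.~II]{AMRT}, there is a rational polyhedral cone $C$ of nef classes whose $\Lambda$-translates cover the ample cone. Write $C=\{\omega\mid\xi_l\cdot\omega\ge0\text{ for all }l\}$ with finitely many integral classes $\xi_l$, and let $\Xi$ be the union of their orbits.

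If $\xi\in\Xi$ is orthogonal to $\omega\in\Sigma$, then $\cO(\xi)\oplus\cO(-\xi)$ is Gieseker-semistable with respect to $\omega$. It has $c_1=0$, and $c_2=-\xi^2$ takes finitely many values. So by (2) there are only finitely many such $\xi$. Every other $\xi\in\Xi$ has constant sign on $\Sigma$. Thus only finitely many sign patterns $(\operatorname{sign}\xi\cdot\omega)_{\xi\in\Xi}$ occur on $\Sigma$. Classes with the same pattern lie in the same translates of $C$, so finitely many translates cover $\Sigma$. Their generators span the required cone, because an integral nef class on an abelian variety is the class of a semiample line bundle.
\end{proof}

The proof of Proposition~\ref{prop:main} relies on \eqref{eq:v}, which expresses that degree and multiplicity are measured with the same polarisation. Without this relation the result is false.

\begin{example}[Multi-Gieseker-stability]\label{ex:multi}
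In $X=(\PP^1)^3$, consider the surfaces $Y=\PP^1\times\{0\}\times\PP^1$ and $Y'=\{0\}\times\PP^1\times\PP^1$, which meet in a line $\ell$. For $N\ge1$, choose a surjection
\[
(L_1^N\otimes L_3)|_Y\oplus L_2^{-N}|_{Y'}\longrightarrow\cO_\ell(1)
\]
that is non-zero on both summands. Let $E_N$ be a subsheaf of colength $N$ in its kernel. Then $E_N$ is pure, and
\[
P_{E_N}(m)=m_1m_3+m_2m_3+2m_1+m_2+m_3+1
\]
does not depend on $N$. The family is unbounded, since $h^0(E_N)\ge N$.

The sheaf $E_N$ has exactly two proper non-zero saturated subsheaves, one on $Y$ and one on $Y'$. Up to constant terms, their Hilbert polynomials are
\[
m_1m_3+2m_1+Nm_3\qquad\text{and}\qquad m_2m_3+m_2-Nm_3.
\]
Take the ample line bundles $A_1=\cO(4N,4N,1)$ and $A_2=\cO(3K^2,K^2,K^2)$, with $\sigma=(1,K^{-3})$. For each sheaf, consider $K$ times the ratio of the linear to the quadratic coefficient of its multi-Hilbert polynomial. As $K\to\infty$, this tends to $3N$ for both subsheaves, and to $3N+\frac14$ for $E_N$. So $E_N$ is multi-Gieseker-stable for $K\gg N$.

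Thus the sheaves of this topological type that are stable for some multi-Gieseker parameter are unbounded. By Theorem~\ref{thm:bounded}, those that are semistable for some single polarisation are bounded.
\end{example}

\end{document}
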